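# Lifetimes of Entanglement and Quantum Coherence in Arrays of Double Quantum Dots under Noisy Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coupled double quantum dots are charge qubits whose thermal states carry both entanglement and coherence. For two such qubits, numerical curves indicate that coherence withstands noise better. We make this comparison rigorous for $N$ qubits and show that it undergoes a sharp transition. Under Markovian dephasing, the $l_1$-norm of coherence needs a time $\ln N+O(1)$ to fall to order one. Throughout the disordered phase of a hypercubic array, in any dimension and down to zero temperature, the state becomes fully separable after a time independent of $N$. In the charge-ordered ground state of a ring, entanglement instead survives for a time $(1+o(1))\ln N$. For the ring, the ratio of the two lifetimes therefore jumps from 0 to 1 at the quantum critical point. We also count the entanglement revivals under non-Markovian noise, and show that amplitude damping never disentangles a large critical or ordered ring in finite time.

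## I. INTRODUCTION

Entanglement and coherence are two basic resources of quantum technology, and they respond differently to an environment. Coherence [1] usually decays asymptotically, whereas entanglement can disappear at a finite time [2].

Double quantum dots (DQDs) offer a tunable setting in which to compare them [3]. Bachain *et al.* [4] recently sent the thermal state of two coupled DQDs through several noisy channels. From plots at selected parameters, they concluded that coherence is the more robust resource. This leaves open how large the advantage is, and whether it persists in an array.

Existing many-body results do not settle these questions. Gong and Ashida [5] proved a size-independent disentanglement time for local channels with a unique fixed point of full rank. That hypothesis excludes both dephasing and amplitude damping. Size-independent lifetimes are also known for graph states [6]. Gibbs states are fully separable at sufficiently high temperature [7–9]. At lower temperatures, other forms of separability have been studied, namely between distant regions [10] and into short-range entangled states [11].

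Here we compare the dephasing times $\Theta_E$ and $\Theta_C$ at which the array becomes fully separable and its coherence falls to 1. We prove three results.

1. For every array at fixed temperature, $\Theta_C=\ln N+O(1)$ and $\Theta_E\le\ln N+O(1)$.
2. For every unfrustrated array of bounded degree, $\Theta_E$ is bounded in terms of the charge susceptibility. Neither weak coupling nor high temperature is assumed, and detunings are allowed.
3. For the ground state of a uniform ring, $\Theta_E$ is bounded in $N$ if and only if the Coulomb coupling is smaller than the tunneling amplitude. When it is larger, $\Theta_E/\Theta_C\to1$.

Section II describes the model. Section III defines the channels and lifetimes and proves the first result. Sections IV and V prove the other two. We discuss them in Sec. VI and conclude in Sec. VII.

## II. PHYSICAL MODEL AND THERMAL STATE

Each of $N$ sites holds one DQD with one electron. The Hamiltonian is

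$$
H=-\sum_i\big(\Omega_i\tau_x^{(i)}+\varepsilon_i\tau_z^{(i)}\big)-\sum_{i<j}V_{ij}\tau_z^{(i)}\tau_z^{(j)},\tag{1}
$$

with tunneling amplitudes $\Omega_i\neq0$, detunings $\varepsilon_i$ and Coulomb couplings $V_{ij}$. The initial state is $\rho=e^{-\beta H}/\mathrm{Tr}\,e^{-\beta H}$, with $0<\beta\le\infty$.

Conjugation by $\tau_z^{(i)}$ reverses $\Omega_i$, and conjugation by $\tau_x^{(i)}$ reverses $\varepsilon_i$ and all $V_{ij}$. Both commute with dephasing and preserve separability and coherence. We may thus choose signs and units so that

$$
0<\omega\le\Omega_i\le1,\qquad |\varepsilon_i|+\sum_j|V_{ij}|\le1 .\tag{2}
$$

The array is *unfrustrated* if these conjugations can also make all $V_{ij}\ge0$. This covers Coulomb repulsion on any bipartite graph, including the pair of Ref. [4].

We write $\sigma\in\{\pm1\}^N$ for a charge configuration, and $\sigma^S$ for the configuration with the sites in $S$ flipped.

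We first bound the effect of one flip. Let $A$ be the time-ordered exponential of $\Omega_i\tau_x+h(t)\tau_z$ over a time $t$, where $|h|\le1$. For $\sigma=\pm1$, the ratio $y=A(-\sigma,\sigma)/A(\sigma,\sigma)$ obeys

$$
\dot y=\Omega_i(1-y^2)-2\sigma hy,\qquad y(0)=0 .
$$

The right side is negative at $y=3/\omega$, and is at least $\omega-3y$ for $0\le y\le1$. Hence

$$
\kappa(t)\le\frac{A(-\sigma,\sigma)}{A(\sigma,\sigma)}\le\frac3\omega,\qquad \kappa(t)=\frac\omega3\,(1-e^{-3t}).\tag{3}
$$

By time reversal, the same holds for $A^T$.

Now fix the indices of $\rho$ at all sites except $i$. By the Trotter formula, the remaining $2\times2$ block is a positive superposition of such matrices $A$, one for each imaginary-time history of the other sites. Therefore

$$
\kappa(\beta)\le\frac{\rho(\sigma^{\{i\}},\sigma')}{\rho(\sigma,\sigma')}\le\frac3\omega\qquad\text{if }\sigma_i=\sigma_i',\tag{4}
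$$

and likewise for a flip in the second argument.

Finally, suppose all $V_{ij}\ge0$. Let $H_0$ be Eq. (1) without detunings, and let $|+\rangle=\sum_\sigma|\sigma\rangle$. For $t\le t'$ put

$$
G_{ij}(t,t')=G_{ji}(t',t)=\frac{\langle+|e^{-tH_0}\tau_z^{(i)}e^{-(t'-t)H_0}\tau_z^{(j)}e^{-(\beta-t')H_0}|+\rangle}{\langle+|e^{-\beta H_0}|+\rangle}.
$$

The dimensionless susceptibility is

$$
\chi=\max(1,\beta^{-1})\,\sup_{i,t}\sum_j\int_0^\beta G_{ij}(t,t')\,dt'.\tag{5}
$$

At zero temperature we take the supremum over $\beta\ge1$. By the Griffiths inequalities [12], $G$ is at most the usual thermal correlation function of $H_0$.

## III. NOISY CHANNELS AND RESOURCE MEASURES

### A. Decoherence channels

As in Ref. [4], the noise acts on the prepared state, without simultaneous evolution under $H$. Independent phase noise gives

$$
\rho_\lambda(\sigma^S,\sigma)=\lambda^{|S|}\rho(\sigma^S,\sigma).\tag{6}
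$$

Here $\lambda=2s-1$ for phase flip, $\lambda=\sqrt{1-s}$ for phase damping, and $\lambda=F(t)$ for telegraph noise with decoherence function $F$. The sign of $\lambda$ is a local unitary, so we write $|\lambda|=e^{-\Theta}$. For a constant dephasing rate $\Gamma$, we have $\Theta=\Gamma t$.

Two further channels appear in Sec. V C. Amplitude damping has Kraus operators $|0\rangle\langle0|+\sqrt{1-s}\,|1\rangle\langle1|$ and $\sqrt s\,|0\rangle\langle1|$ at each site. Correlated dephasing applies independent phase flips with probability $1-\mu$, and one random phase flip common to all sites with probability $\mu$.

### B. Quantum coherence

The $l_1$-norm of coherence $\mathcal C_{l_1}$ is the sum of the moduli of the off-diagonal elements [1]. Applying Eq. (4) once for each site of $S$ in Eq. (6) gives

$$
(1+\kappa(\beta)|\lambda|)^N\le1+\mathcal C_{l_1}(\rho_\lambda)\le(1+3|\lambda|/\omega)^N .\tag{7}
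$$

Let $\Theta_C$ be the least $\Theta\ge0$ with $\mathcal C_{l_1}\le1$. For fixed $\omega$ and $\beta$,

$$
\Theta_C=\ln N+O(1).\tag{8}
$$

Any other fixed positive level gives the same asymptotics.

### C. Quantum entanglement

A state is fully separable if it is a mixture of products of $N$ single-site states. Such states form a closed set that is preserved by further dephasing. Hence there is a threshold $\Theta_E$ such that $\rho_\lambda$ is fully separable exactly when $\Theta\ge\Theta_E$.

To bound it, consider the product vectors $\bigotimes_{j\in S}(|\sigma_j\rangle+e^{i\varphi_j}|-\sigma_j\rangle)$, with the other sites fixed to $\sigma$. Averaging their projectors over phases with $\sum_j\varphi_j=0$ shows that

$$
|\sigma\rangle\langle\sigma^S|+|\sigma^S\rangle\langle\sigma|+\sum_{S'\subseteq S}|\sigma^{S'}\rangle\langle\sigma^{S'}|
$$

is fully separable. Use one such operator for each pair of off-diagonal elements of $\rho_\lambda$, with $\lambda\ge0$.

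By Eq. (4), this consumes at most a fraction $\frac12[(1+6\lambda/\omega)^N-1]$ of each diagonal element. The fraction is below 1 at $\lambda=\omega/6N$. Thus every array satisfies

$$
\Theta_E\le\ln(6N/\omega).\tag{9}
$$

## IV. DISENTANGLEMENT AT FINITE SUSCEPTIBILITY

Let $\mathcal N(L)$ be the largest number of sites within distance $L$ of a site in the coupling graph.

**Theorem 1.** For an unfrustrated array satisfying Eq. (2), at any $0<\beta\le\infty$,

$$
\Theta_E\le4\ln b+2\ln(2^{14}/\omega),\qquad b=(2L_0+1)\,\mathcal N(L_0),\quad L_0=\lceil256\chi\rceil .\tag{10}
$$

We first reduce separability to the absence of zeros of certain polynomials, and then exclude these zeros.

### A. A separability criterion

For each configuration $\sigma$ define

$$
P_\sigma(z,z')=\sum_{S,S'}\rho(\sigma^S,\sigma^{S'})\prod_{i\in S}z_i\prod_{j\in S'}z'_j .\tag{11}
$$

**Lemma.** Let $\rho$ be Hermitian with positive diagonal, and let $0<r\le1$. Suppose that no $P_\sigma$ vanishes when all $|z_i|,|z_i'|<r$. Then $\rho_\lambda$ is fully separable for $|\lambda|\le r^2/4$.

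The proof combines an expansion in product states, as in Refs. [9,13], with a contraction of Asano type [14].

*Proof.* Put $p=r/2$. For a single site, $\sigma=\pm1$ and $\phi\in\{\pm1,\pm i\}$, define the vector $|v_{\sigma\phi}\rangle=|\sigma\rangle+p\phi|-\sigma\rangle$ and the functional

$$
m_{\sigma\phi}(A)=A(\sigma,\sigma)+\Big[\tfrac p2\bar\phi A(-\sigma,\sigma)+\tfrac p2\phi A(\sigma,-\sigma)-p^2A(-\sigma,-\sigma)\Big].
$$

The sum $\frac14\sum_{\sigma,\phi}m_{\sigma\phi}(A)|v_{\sigma\phi}\rangle\langle v_{\sigma\phi}|$ has the diagonal of $(1-p^4)A$ and the off-diagonal part of $p^2A$. Up to normalization, it is dephasing with $\lambda=p^2/(1-p^4)\ge r^2/4$. It therefore suffices to show that every coefficient $(\bigotimes_im_{\sigma_i\phi_i})(\rho)$ is positive.

Suppose $a_0+a_1z+a_2z'+a_3zz'$ has no zero for $|z|,|z'|<r$. Setting $z'=0$, $z=0$ and $z=z'$ gives $|a_1|,|a_2|\le|a_0|/r$ and $|a_3|\le|a_0|/r^2$. The square bracket in $m_{\sigma\phi}$ then has modulus at most $\frac34|a_0|$.

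Applying $m_{\sigma_i\phi_i}$ at one site thus leaves a polynomial without zeros in the other variables. After all sites are treated, the coefficient is nonzero. It is also real, because $\rho$ is Hermitian.

Both facts remain true if every square bracket is multiplied by $t\in[0,1]$. At $t=0$ the coefficient is $\rho(\sigma,\sigma)>0$, so it is positive at $t=1$. ∎

### B. Path-integral representation

Take $\beta<\infty$ and $V_{ij}\ge0$. Cut $[0,\beta]$ into $m=\lceil\beta\rceil$ intervals of length $a=\beta/m\le1$, and each interval into $n$ steps of length $\delta=a/n$. Put

$$
\rho^{(n)}=T(e^{\delta U}T)^{mn},\qquad T=e^{\delta\sum_i\Omega_i\tau_x^{(i)}},
$$

where $-U$ is the diagonal part of $H$. We apply the Lemma to $\rho^{(n)}$ for large $n$. Closedness of the separable set then allows $n\to\infty$, and afterwards $\beta\to\infty$.

The element $\rho^{(n)}(\sigma,\sigma)$ is the partition function of a classical Ising ferromagnet with spins $x_{i,l}$, $1\le l\le mn$. Its spatial couplings are $\delta V_{ij}$, and its temporal couplings $K_i$ satisfy $e^{-2K_i}=\theta_i:=\tanh\delta\Omega_i$. The detunings and $\sigma$ act as fields. With $\mathbb E$ denoting its expectation,

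$$
\frac{P_\sigma(z,z')}{\rho^{(n)}(\sigma,\sigma)}=\mathbb E\prod_i\big(1+z_i\theta_i^{\sigma_ix_{i,1}}\big)\big(1+z_i'\theta_i^{\sigma_ix_{i,mn}}\big)=\mathbb E\prod_c\Phi_c .\tag{12}
$$

Here a *cell* $c$ consists of the $n$ spins of one site in one interval, and $\Phi_c$ collects the factors whose spin lies in $c$. Cells are adjacent if a coupling joins them. At most $b$ cells lie within distance $L_0$ of any cell.

We need two estimates. The first is that, for $r\le1/8$ and large $n$,

$$
\mathbb E\big[\,|\Phi_c-1|\ \big|\ \text{spins outside }c\,\big]\le\eta:=8r/\omega .\tag{13}
$$

Indeed, the transfer matrix of a cell is approximated by a matrix $A$ of Eq. (3), uniformly in the outside spins. There are two cases.

- If $m\ge2$, then $a\ge\frac12$ and $\kappa(a)>\omega/4$. For a first cell, the left side is $|z_i|A(-\sigma_i,x)/A(\sigma_i,x)\le4r/\omega$, where $x$ is the next spin in time. Last cells are symmetric, and other cells have $\Phi_c=1$.
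- If $m=1$, reversing a whole path gives $A(-\sigma_i,-\sigma_i)\le e^2A(\sigma_i,\sigma_i)$. The left side is at most $6r/\omega+e^2r^2+o(1)$.

The second estimate concerns the influence of one boundary spin. Give a spin $v$ the weight $w_v=1$ if it is first or last in its cell, and $w_v=1/n$ otherwise. Each cell has total weight at most 3.

For a set $\Lambda$ of cells, let $\mathbb E^\xi$ denote expectation conditioned on $x=\xi$ outside $\Lambda$. For a spin $v$ outside $\Lambda$, let $\xi^v$ be $\xi$ with $v$ flipped, and put $I(u)=\frac12|\mathbb E^{\xi^v}x_u-\mathbb E^\xi x_u|$. We claim that

$$
\sum_{u\in\Lambda}w_uI(u)\le32\chi\,w_v .\tag{14}
$$

Ding, Song and Sun [15, Theorem 1.1 and its corollary on correlations] proved that any finite Ising ferromagnet satisfies

$$
\langle x_u\rangle_{g+h}-\langle x_u\rangle_{g-h}\le\langle x_u\rangle_h-\langle x_u\rangle_{-h},\qquad \mathrm{Cov}_g(x_u,x_v)\le\langle x_ux_v\rangle_0 ,
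$$

for arbitrary real fields $g$ and fields $h$ with values in $[0,\infty]$.

Let $G(u,v)$ be the correlation function of our whole classical model with all fields removed. The first inequality, with $h$ infinite at $v$ and zero elsewhere, together with Griffiths monotonicity gives $I(u)\le G(u,v)$.

If $w_v=1/n$, then $v$ acts on $\Lambda$ only through its spatial neighbors $v'$. Integrating the second inequality gives $I(u)\le\sum_{v'}\delta V_{vv'}G(u,v')$, and $\sum_{v'}\delta V_{vv'}\le1/n$.

In both cases it remains to bound $\sum_uw_uG(u,v)$ uniformly in $v$. For $u,u'$ in the same cell, the Griffiths inequalities and $\tanh K_i=e^{-2\delta\Omega_i}$ give

$$
G(u',v)\ge G(u',u)G(u,v)\ge e^{-2}G(u,v).
$$

Hence

$$
\sum_uw_uG(u,v)\le\frac{1+2e^2}{a}\,\delta\sum_uG(u,v).
$$

As $n\to\infty$, the quantity $\delta\sum_uG(u,v)$ converges uniformly to the sum of integrals in Eq. (5). Since $1/a\le2\max(1,\beta^{-1})$ and $2(1+2e^2)<32$, Eq. (14) holds for large $n$.

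### C. Absence of zeros

We use an induction in the manner of Dobrushin and Shlosman [16]. Versions for classical systems with bounded total influence appear in Ref. [17]. The weights $w_v$ make the argument uniform in the time step.

Set

$$
\alpha=\frac1{16b},\qquad \eta=\frac{\alpha}{64b},\qquad\text{so that}\quad r=\frac{\omega}{2^{13}b^2}.
$$

Define $R_\Lambda(\xi)=\mathbb E^\xi\prod_{c\in\Lambda}\Phi_c$. We prove by induction on $|\Lambda|$ that

$$
R_\Lambda(\xi)\ne0,\qquad\Big|\frac{R_\Lambda(\xi^v)}{R_\Lambda(\xi)}-1\Big|\le\alpha w_v\quad\text{for all }\xi\text{ and all }v\notin\Lambda .\tag{15}
$$

This is trivial for empty $\Lambda$.

*Nonvanishing.* Take a ball of cells of radius $L\le L_0$ that meets $\Lambda$. Let $\Lambda_1$ be the part of $\Lambda$ in the ball, and $\Lambda_2$ the rest. Conditioning on $\Lambda_1$ gives

$$
R_\Lambda(\xi)=R_{\Lambda_2}(\xi)\,\mathbb E^\xi[\Pi f],\qquad\Pi=\prod_{c\in\Lambda_1}\Phi_c,\quad f(x)=\frac{R_{\Lambda_2}(x)}{R_{\Lambda_2}(\xi)} .
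$$

The spins of $\Lambda_1$ have total weight at most $3b$. The induction hypothesis therefore gives $|f-1|\le e^{3\alpha b}-1\le\frac14$.

Successive use of Eq. (13) gives $\mathbb E^\xi|\Pi-1|\le(1+\eta)^b-1\le\alpha/32$. Consequently

$$
|\mathbb E^\xi[\Pi f]|\ge\tfrac34-\tfrac54\cdot\tfrac{\alpha}{32}\ge\tfrac12 .\tag{16}
$$

*Dependence on $v$.* If the cell of $v$ is not adjacent to $\Lambda$, there is no dependence. Otherwise, center the ball on that cell. By Eq. (14), we can choose $L\in\{1,\dots,L_0\}$ so that the cells at distance exactly $L$ contribute at most $w_v/8$ to $\sum_uw_uI(u)$.

By the Markov property, $R_{\Lambda_2}$ does not depend on the spin $v$. Within $\Lambda_1$, the function $f$ depends only on the cells at distance $L$.

The two conditional measures have a monotone coupling [12], in which the spins at $u$ differ with probability $I(u)$. Flipping $u$ changes $f$ by at most $\frac54\alpha w_u$. Thus

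$$
|\mathbb E^{\xi^v}f-\mathbb E^\xi f|\le\tfrac5{32}\alpha w_v .
$$

Next,

$$
\big|(\mathbb E^{\xi^v}-\mathbb E^\xi)[(\Pi-1)f]\big|\le8w_v\cdot\tfrac54\cdot\tfrac{\alpha}{32}=\tfrac{10}{32}\alpha w_v .
$$

For $w_v=1$, this follows from the triangle inequality. For $w_v=1/n$, it holds because the density of one measure relative to the other lies in $[e^{-4/n},e^{4/n}]$, and so differs from 1 by at most $8/n$ when $n\ge4$.

Adding the two bounds and dividing by Eq. (16) gives $\frac{15}{16}\alpha w_v$. This closes the induction.

Taking $\Lambda$ to contain all cells shows that Eq. (12) never vanishes. The Lemma gives $\Theta_E\le2\ln(2/r)$, which is Theorem 1. ∎

### D. Hypercubic arrays

Consider uniform tunneling and nearest-neighbor coupling on $\mathbb Z^d$, and put $g=|V|/\Omega$. Let $g_c(\beta)$ mark the onset of spontaneous charge order without detuning. Björnberg and Grimmett [18, Theorem 1.1] proved that the infinite-volume space-time correlation function decays exponentially for every $g<g_c(\beta)$, including at $\beta=\infty$. For $d=1$, one has $g_c(\infty)=1$, and $g_c(\beta)=\infty$ for finite $\beta$ [18].

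For any finite subset of $\mathbb Z^d$, Griffiths monotonicity then bounds $\chi$ independently of $N$.

For an unfrustrated torus, let $B$ be the space-time box of half-width $L$ around $v$. The Simon–Lieb inequality [19] states that, for $u\notin B$,

$$
G(v,u)\le\sum_{y\in B,\,y'\notin B}G_B(v,y)\tanh(K_{yy'})\,G(y',u),
$$

where $K_{yy'}$ are the classical couplings and $G_B$ is computed in $B$ alone. By exponential decay, the coefficients of $G(y',u)$ sum to at most $\frac12$ for a fixed large $L$ and all large $n$.

Summing over $u$ gives $\max_v\sum_uG(v,u)\le2\max|B|$. Hence $\chi\le2(2L+1)^{d+1}$ on all sufficiently large tori. Smaller tori are covered by Eq. (9).

**Corollary.** For every $d$ and every $g<g_c(\beta)$, the lifetime $\Theta_E$ is bounded independently of $N$ and of the detunings allowed by Eq. (2). For $g<g_c(\infty)$, the bound is also independent of temperature.

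## V. PERSISTENT ENTANGLEMENT IN A RING

We now show that the range of couplings in the Corollary cannot be enlarged in general. Take the repulsive ring

$$
H=\Omega\sum_{i=1}^N\big(-\tau_x^{(i)}+g\,\tau_z^{(i)}\tau_z^{(i+1)}\big),\qquad N\text{ even}.
$$

Below, $c$ and $C$ denote positive constants that depend only on $g$.

**Theorem 2.** For the ground state of this ring and large $N$:

- (a) if $g>1$, then $\Theta_E\ge\ln N-\ln\ln N-C$;
- (b) if $g=1$, then $\Theta_E\ge\frac12\ln\ln N-C$;
- (c) if $g\ge1$, the state stays entangled under amplitude damping for all $s<1$. For any fixed $\mu>0$, it also stays entangled under correlated dephasing for all $\lambda$.

### A. Ground-state amplitudes

Let $|S\rangle$ have the sites in $S$ in state $|0\rangle$ and all others in $|1\rangle$. Normalize the positive ground state by $\psi(\emptyset)=1$. The reference configuration favors neither of the two charge orders. Conditioning on such a configuration is an idea from the theory of non-Gibbsian measures [20].

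We use the standard fermionic solution [21]. Place a fermion, or *wall*, on bond $x$ when sites $x$ and $x+1$ differ. The ground state is invariant under a global flip, and in that sector

$$
H/\Omega=gN-2g\sum_xc_x^\dagger c_x-\sum_x\big(c_x^\dagger c_{x+1}+c_x^\dagger c_{x+1}^\dagger+\text{h.c.}\big),\qquad c_{N+1}=-c_1 .
$$

The momenta are $k=\pm\pi/N,\pm3\pi/N,\dots,\pm(N-1)\pi/N$. The empty and filled states of a pair $(k,-k)$ have energies $0$ and $-4(g+\cos k)$, and are coupled by $-2\sin k$. Diagonalizing gives the ground state $\exp[\sum_{x<y}Q(y-x)c_x^\dagger c_y^\dagger]\,|\mathrm{vac}\rangle$, where

$$
Q(\ell)=\frac1N\sum_k\frac{E_k+g+\cos k}{\sin k}\sin k\ell,\qquad E_k=\sqrt{1+g^2+2g\cos k}.\tag{17}
$$

Therefore $\psi(S)=\mathrm{Pf}[Q(y-x)]_{x<y}$, with $x,y$ running over the walls of $S$.

For $0<\ell<N$ we will use

$$
\frac1N\sum_k\cot\frac k2\,\sin k\ell=1,\qquad\frac1N\sum_k\tan\frac k2\,\sin k\ell=(-1)^{\ell+1}.\tag{18}
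$$

The first identity follows from $\cot\frac k2\sin k\ell=1+2\sum_{j=1}^{\ell-1}\cos kj+\cos k\ell$. The second follows by $k\to\pi-k$.

### B. Ordered phase

For $g>1$, the fraction in Eq. (17) equals

$$
(g+1)\cot\frac k2+(g-1)\tan\frac k2+\frac{\sin k}{E_k+g+\cos k}.
$$

The last term is periodic and analytic near the real axis, so its Fourier coefficients decay exponentially. Put $\cosh\nu=g$ with $\nu>0$, and $u_x=(-1)^x\nu/2$. Equation (18) gives

$$
Q(y-x)=2\cosh(u_x-u_y)+\gamma(y-x),\tag{19}
$$

where $0\le\gamma(1)\le1$, and $|\gamma(\ell)|\le Ce^{-c\ell}$ for $\ell\le N/2$.

For arbitrary numbers $t_1,\dots,t_{2p}$,

$$
\mathrm{Pf}\,[2\cosh(t_i-t_j)]_{i<j}=2^p\cosh(t_1-t_2+\dots-t_{2p}).\tag{20}
$$

To see this, note that the matrices $e^t|0\rangle\langle1|+e^{-t}|1\rangle\langle0|$ have anticommutators $2\cosh(t-t')$. The half-trace of their product therefore obeys the Pfaffian recursion, and it equals the hyperbolic cosine on the right.

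Let $R$ be the least odd integer exceeding $(2/c)\ln N$. Let $n$ be the largest odd integer with $2nR\le N/2$, so that $n$ is of order $N/\ln N$. Call the sites $R,2R,\dots,2nR$ *active*. Let $\mathcal A$ contain the even ones and $\mathcal B$ the odd ones.

We first determine $\psi(S)$ for sets $S$ of active sites. Each $i\in S$ creates a *dimer* of walls at $i-1$ and $i$.

Split the matrix in Eq. (19) as $M+M'$. Here $M'$ contains the terms $\gamma$ between different dimers, and $M$ contains everything else. By Eq. (20), the Pfaffian of $M$ on any even subset of the walls is

$$
\frac12\sum_\pm\ \prod_{\text{intact dimers }\{x,x+1\}}\big(2e^{\pm2(-1)^{l(x)}u_x}+\gamma(1)\big)\prod_{\text{single walls }x}\sqrt2\,e^{\pm(-1)^{l(x)}u_x},\tag{21}
$$

where $l(x)$ is the rank of $x$ in the subset. This uses the fact that removing two consecutive walls produces no sign and preserves the parity of all other ranks.

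On the full set of walls, Eq. (21) becomes

$$
\psi_0(S)=(a_+a_-)^{|S|/2}\cosh\big[h\,(|S\cap\mathcal A|-|S\cap\mathcal B|)\big],\tag{22}
$$

with $a_\pm=2e^{\pm\nu}+\gamma(1)$ and $e^{2h}=a_+/a_-$. In particular, $h\ge h_0>0$ uniformly in $N$.

Now expand $\mathrm{Pf}(M+M')$ over the pairs supplied by $M'$. A pair joining active sites $j$ places apart has weight at most $Ce^{-cjR}$, and touches or spans at most $j+1$ dimers. There are at most $2N$ such pairs for each $j$.

Only touched or spanned dimers have their factors in Eq. (21) altered, each by a bounded ratio. Hence, uniformly in $S$,

$$
\Big|\frac{\psi(S)}{\psi_0(S)}-1\Big|\le\exp\Big(2N\sum_{j\ge1}C^je^{-cjR}\Big)-1=O(1/N).\tag{23}
$$

We can now detect entanglement. Write $n=2q+1$ and project every inactive site onto $|1\rangle$. Compress each of $\mathcal A$ and $\mathcal B$ to a qubit spanned by

$$
|\bar0\rangle=\sum_{|S|=q}|S\rangle,\qquad|\bar1\rangle=\sum_{|S|=q+1}|S\rangle .
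$$

If $\rho_\lambda$ is fully separable, the resulting two-qubit operator $\bar\rho$ has a positive partial transpose [22]. This requires $\bar\rho_{01,10}^{\,2}\le\bar\rho_{00,00}\,\bar\rho_{11,11}$.

Within one group, sum the dephasing factors of Eq. (6) over pairs of sets. Up to the common factor $\binom nq$, the sums for equal and unequal sizes are

$$
D_0=\sum_j\binom qj\binom{q+1}j\lambda^{2j},\qquad D_1=\sum_j\binom qj\binom{q+1}{j+1}\lambda^{2j+1}.
$$

All terms are positive, so the relative error in Eq. (23) passes through the sums. Equation (22) then yields

$$
\frac{\bar\rho_{01,10}}{\sqrt{\bar\rho_{00,00}\,\bar\rho_{11,11}}}=\big(1+O(1/N)\big)\Big(\frac{D_1}{D_0}\cosh h\Big)^2 .\tag{24}
$$

Set $\lambda=y/n$ with $y$ fixed. By dominated convergence, $D_0$ and $D_1$ tend to the modified Bessel functions $I_0(y)$ and $I_1(y)$. Their ratio tends to 1 as $y\to\infty$, so we can fix $y$ with $I_1(y)\cosh h_0>I_0(y)$.

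Equation (24) then exceeds 1 for large $N$. Thus $\Theta_E\ge\ln(n/y)$, which proves (a).

### C. Critical point, amplitude damping and correlated noise

Now take $n=\lfloor N/8\rfloor$, $\mathcal A=\{4,8,\dots,4n\}$ and $\mathcal B=\{2,6,\dots,4n-2\}$. For $i\in\mathcal A$ and $j\in\mathcal B$, the distance $\ell=|i-j|$ is even and less than $N/2$. The Pfaffian formula gives $\psi(\{i\})=Q(1)$ and

$$
\psi(\{i,j\})=Q(1)^2+J_\ell,\qquad J_\ell=Q(\ell+1)Q(\ell-1)-Q(\ell)^2 .
$$

Put $\mathcal J=\frac1n\sum_{i\in\mathcal A,j\in\mathcal B}J_{|i-j|}$. For $g>1$, Eq. (19) gives $\mathcal J=4(g^2-1)n+O(1)$.

For $g=1$, the fraction in Eq. (17) is $\cot\frac k2+1/\sin\frac k2$. Using $\sin k\ell/\sin\frac k2=2\sum_{j=1}^\ell\cos[(j-\frac12)k]$, we find

$$
Q(\ell)=1+\sum_{j=1}^\ell(-1)^{j+1}d_j,\qquad d_j=\frac{2}{N\sin[(2j-1)\pi/2N]}\ge\frac2{\pi j}.
$$

The $d_j$ decrease for $j\le N/2$. For even $\ell$ we therefore have $Q(\ell+1)\ge Q(\ell)\ge1$ and $Q(\ell-1)=Q(\ell)+d_\ell$. It follows that $J_\ell\ge2/(\pi\ell)$, so $\mathcal J\ge c\ln N$. Also $Q(1)\le3$.

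Test the partial transpose on $\mathcal B$ of the noisy state with the vector

$$
|\varphi\rangle=\sum_{i\in\mathcal A}|\{i\}\rangle-\sum_{j\in\mathcal B}|\{j\}\rangle .
$$

Its cross terms are the elements of the noisy state between $\{i,j\}$ and $\emptyset$.

Under dephasing, all off-diagonal elements involved differ at two sites. They acquire the factor $\zeta=\mu+(1-\mu)\lambda^2$, and the expectation is

$$
2n\big[(1-\zeta)Q(1)^2-\zeta\mathcal J\big].\tag{25}
$$

For $\mu=0$, separability thus requires $\lambda^{-2}\ge1+\mathcal J/Q(1)^2$, which proves (b). For fixed $\mu>0$, Eq. (25) is negative for all $\lambda$ once $N$ is large.

Under amplitude damping, the element between $\{i\}$ and $\{i'\}$ is $(1-s)^{N-1}[Q(1)^2+s\delta_{ii'}]$. The element between $\{i,j\}$ and $\emptyset$ is $(1-s)^{N-1}\psi(\{i,j\})$. The expectation is therefore

$$
2n(1-s)^{N-1}(s-\mathcal J).
$$

This is negative for all $s<1$ once $\mathcal J\ge1$, which proves (c). ∎

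## VI. RESULTS AND DISCUSSION

### A. Markovian and non-Markovian regimes

For the ring, Eqs. (8) and (9), the Corollary and Theorem 2 combine as follows.

| Regime | Entanglement lifetime $\Theta_E$ | $\lim\Theta_E/\Theta_C$ |
|---|---|---|
| $T>0$, any $g$ | $O(1)$ | $0$ |
| $T=0$, $g<1$ | $O(1)$ | $0$ |
| $T=0$, $g=1$ | at least $\frac12\ln\ln N-C$ | not determined |
| $T=0$, $g>1$ | $\ln N-O(\ln\ln N)$ | $1$ |

In the disordered phase, the advantage of coherence observed in Ref. [4] grows without bound. When the last entanglement disappears, Eq. (7) shows that $\mathcal C_{l_1}$ is still exponentially large in $N$. This holds in every dimension. In the ordered ground state of the ring, the two lifetimes agree to leading order.

For non-Markovian telegraph noise with memory time $\tau$ and frequency parameter $v$, the decoherence function is [4]

$$
F(t)=e^{-t/2\tau}\Big[\cos\frac{vt}{2\tau}+\frac1v\sin\frac{vt}{2\tau}\Big].
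$$

Its $k$th revival has height $|F|=e^{-k\pi/v}$. Coherence returns at every revival, by Eq. (7). Entanglement returns exactly when $k<v\Theta_E/\pi$.

The number of entanglement revivals is therefore bounded in the disordered phase. In the ordered ground state it is $(v/\pi+o(1))\ln N$.

### B. Role of the channel and scope

Reference [4] found amplitude damping to be particularly destructive for two DQDs. This ranking does not extend to lifetimes in large critical or ordered rings. Independent dephasing disentangles them in finite time, by Eq. (9), while amplitude damping never does.

Our lifetimes refer to exact separability. The witnesses of Sec. V use rare charge configurations, so the surviving entanglement may be very small. The constants in Theorem 1 are not optimized. We have not determined the exact growth at $g=1$, or the effect of amplitude damping for $g<1$. For frustrated arrays and for ordered phases in $d\ge2$, the general bounds (7)–(9) apply, but the order of $\Theta_E$ remains open.

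## VII. CONCLUSION

We have replaced a numerical comparison for two DQDs by theorems for arrays of any size. In unfrustrated arrays of bounded degree, finite susceptibility forces complete disentanglement after a size-independent amount of dephasing, even in the ground state. For the ring this condition is sharp: the entanglement lifetime diverges from the quantum critical point onward, and matches the coherence lifetime to leading order throughout the ordered phase.
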